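\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title[Sections and caps]{On convex bodies with constant sections and caps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A20, 52A38; Secondary 35L05.}
\keywords{Convex body, section, cap, floating body, spherical harmonic}

\begin{document}

\begin{abstract}
A hyperplane tangent to a fixed sphere inside a convex body $K\subset\R^n$ determines a section of $K$ and cuts off a cap. We prove that if all these sections have the same area and all these caps have the same volume, then $K$ is a ball. This solves a problem of Kurusa and \'Odor in every dimension, without smoothness or symmetry assumptions. The same argument shows that a convex body other than a ball can float in equilibrium in every position for only finitely many densities. In dimensions three and four we also prove that the sections and caps determine an arbitrary convex body.
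\end{abstract}

\maketitle

\section{Introduction}

Many questions of geometric tomography ask whether a solid must be round if some measurement of it gives the same value in every direction. A large collection of such questions can be found in the books of Gardner \cite{G} and of Croft, Falconer and Guy \cite{CFG}.

We work in $\R^n$, $n\ge2$, with the inner product $\langle\cdot,\cdot\rangle$, the unit ball $B_2^n$ and the unit sphere $S^{n-1}$. Convex bodies are compact and have interior points. The \emph{section function} and the \emph{cap function} of a convex body $K$ in the direction $\theta\in S^{n-1}$ are
\[
A_{K,\theta}(t)=\vol_{n-1}\{x\in K:\langle x,\theta\rangle=t\},
\qquad
V_{K,\theta}(t)=\vol_n\{x\in K:\langle x,\theta\rangle\ge t\}.
\]

For hyperplanes through an interior point the situation is classical. If $V_{K,\theta}(0)$ does not depend on $\theta$, then $K=-K$ by a theorem of Funk. If $A_{K,\theta}(0)$ is constant as well, then $K$ is a ball; see \cite{G}. Both steps rest on the decomposition of a function on the sphere into its even and odd parts, which is of no help when $t>0$.

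\begin{problem}\label{prob}
Let $K\subset\R^n$ be a convex body with $tB_2^n\subset\operatorname{int}K$ for some $t>0$. Suppose that neither $A_{K,\theta}(t)$ nor $V_{K,\theta}(t)$ depends on $\theta$. Must $K$ be a ball?
\end{problem}

In the plane either condition alone is sufficient \cite{BL}, \cite{KO}. For $n\ge3$, Kurusa and \'Odor \cite{KO} gave an affirmative answer under the additional assumption that the two constants are those of some ball centered at the origin. Their proof averages the data over all directions and needs this ball for comparison. They asked which pairs of constants can occur in general.

Problem~\ref{prob} also belongs to a circle of questions in \cite[Problem~A6]{CFG}. There one considers the volumes of the caps, the areas and moments of inertia of the sections, and the distances of the hyperplanes from a point, and asks whether the constancy of two of these quantities characterizes the ball. For bodies of revolution such questions are studied in \cite{ARSY}, \cite{HR}; see also \cite{Ha}. To our knowledge, the case of general bodies was open even when three quantities are constant, as in Problem~\ref{prob}. In Section~\ref{sec:ball} we solve Problem~\ref{prob} affirmatively in all dimensions.

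Our starting point is an idea of Fish, Ryabogin, Sun and Yaskin \cite{FRSY}. They integrate $A_{K,\theta}(t)$ against a single spherical harmonic and express the result through an explicit kernel, which is regular as long as $tB_2^n$ stays inside $K$. They conclude that each harmonic component is analytic in $t$. Thus the complete Taylor series of these components at one point determine the body. We show that two consecutive terms are enough to recognize a ball. The reason is that, in suitable coordinates, the same kernels solve a wave equation on the sphere, and convexity makes $\partial K$ a spacelike hypersurface for this equation. This leads to an orthogonality relation, Lemma~\ref{lem:orth}, which replaces the orthogonality of even and odd functions.

A second application concerns Problem~19 of the Scottish Book \cite{Sc}, in which Ulam asked whether a homogeneous solid that floats in equilibrium in every position must be a ball. For density $1/2$ this is true for centrally symmetric convex bodies \cite{Sch}, \cite{F}, \cite{FSWZ}, but false in general, as shown by Auerbach \cite{Au} for $n=2$ and by Ryabogin \cite{R1} for $n\ge3$. Wegner \cite{W} found planar examples with $p$-fold symmetry that float in every position for $p-2$ different densities. On the other hand, a body that floats in every position for a sequence of densities tending to zero is a ball; see \cite{Mo}, \cite{R2}. This leaves the question of how large the set of such densities can be for a non-spherical body.

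In Section~\ref{sec:ulam} we prove that this set is always finite. For infinitely smooth bodies this can be derived from the analyticity established in \cite{FRSY}. A general convex body provides only a few derivatives, and this is why a two-term statement is needed. We also show that a single density suffices if the centroid stays at a constant height above the water. Results of the latter kind, under the assumption that the body floats like a given ball, were obtained in \cite{KO2}.

Finally, one may compare two arbitrary bodies. Kurusa and \'Odor \cite{KO} proved that a planar convex body is determined by its section and cap functions. In Section~\ref{sec:two} we prove this for hyperplanes tangent to a sphere in $\R^3$ and $\R^4$. Our argument for two arbitrary bodies does not extend to $n\ge5$.

\section{Preliminaries}

Let $K$ be a convex body with $0\in\operatorname{int}K$. Its \emph{radial function} and \emph{support function} are
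\[
\rho_K(\xi)=\max\{r>0:r\xi\in K\},\qquad h_K(\xi)=\max_{x\in K}\langle x,\xi\rangle,\qquad \xi\in S^{n-1}.
\]
Both are Lipschitz. Their common minimum $a_K$ is the radius of the largest ball in $K$ centered at the origin. Along with $A$ and $V$ we use
\[
W_{K,\theta}(t)=\int_K(\langle x,\theta\rangle-t)_+\,dx ,
\]
and we write $A^{[0]}=A$, $A^{[1]}=V$, $A^{[2]}=W$. For $|t|<a_K$ these functions are continuous in $(\theta,t)$, and $W'=-V$, $V'=-A$.

The symbols $\nabla$ and $\Delta$ denote the gradient and the Laplacian on $S^{n-1}$. Let $\mathcal H_m^n$ be the space of real spherical harmonics of degree $m$, so that
\[
\Delta H=-\lambda_mH,\qquad \lambda_m=m(m+n-2),\qquad H\in\mathcal H_m^n.
\]
We fix an orthonormal basis $Y_1,Y_2,\dots$ of $L^2(S^{n-1})$ with $Y_i\in\mathcal H_{m_i}^n$. The Legendre polynomial $P_m^n$ of dimension $n$, normalized by $P^n_m(1)=1$, satisfies
\begin{equation}\label{legendre}
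\Bigl((1-z^2)^{\frac{n-1}2}(P_m^n)'(z)\Bigr)'=-\lambda_mP_m^n(z)(1-z^2)^{\frac{n-3}2}.
\end{equation}
Put
\[
g_{m,0}(z)=P_m^n(z)(1-z^2)^{\frac{n-3}2},\qquad g_{m,j}(z)=\int_z^1g_{m,j-1}(s)\,ds,\quad j=1,2.
\]
For a bounded measurable function $f$ on $[-1,1]$ and $H\in\mathcal H_m^n$, the Funk--Hecke formula reads
\begin{equation}\label{FH}
\int_{S^{n-1}}f(\langle\xi,\theta\rangle)H(\theta)\,d\theta=|S^{n-2}|\,H(\xi)\int_{-1}^1f(z)g_{m,0}(z)\,dz .
\end{equation}
The operator $M_\gamma$ of averaging over subspheres of geodesic radius $\gamma$ acts on $\mathcal H_m^n$ as multiplication by $P_m^n(\cos\gamma)$. For these facts see \cite[Chapter~3]{Gro}.

We next recall some properties of the wave operator
\[
\mathcal LU=U_{\psi\psi}+b(\psi)U_\psi-\Delta U+dU,\qquad (\psi,\xi)\in\R\times S^{n-1},
\]
where $b\in C_c^\infty(\R)$ and $d\in\R$. Let $I=[\psi_0,\psi_1]$ and $G\in L^2(I\times S^{n-1})$. The equation $\mathcal LU=G$ has a unique solution in $C(I;H^1(S^{n-1}))\cap C^1(I;L^2(S^{n-1}))$ with $U=U_\psi=0$ at $\psi_0$. We call it the \emph{forward solution}; it depends continuously on $G$. The speed of propagation is one. Hence, if $\sigma$ is $1$-Lipschitz in the geodesic metric and $G$ vanishes on $\{\psi<\sigma(\xi)\}$, then so does $U$.

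Let $\mathcal E$ be the space of solutions of $\mathcal LU=0$ in $C(\R;H^1(S^{n-1}))\cap C^1(\R;L^2(S^{n-1}))$, with the norm $\|U(0,\cdot)\|_{H^1}+\|U_\psi(0,\cdot)\|_{L^2}$. The following is a special case of a theorem of H\"ormander \cite{Ho}; see also \cite{Ni}.

\begin{theorem}\label{thm:hormander}
Let $\tau:S^{n-1}\to\R$ be Lipschitz, with $|\nabla\tau|\le\kappa<1$ almost everywhere. Then the map
\[
U\longmapsto\bigl(U(\tau(\cdot),\cdot),\,U_\psi(\tau(\cdot),\cdot)\bigr),
\]
defined on smooth solutions, extends to an isomorphism of $\mathcal E$ onto $H^1(S^{n-1})\times L^2(S^{n-1})$.
\end{theorem}

\section{Auxiliary results}

The case $j=0$ of the first lemma is the formula on which \cite[Lemma~3.1]{FRSY} is based.

\begin{lemma}\label{lem:components}
Let $K$ be a convex body with $0\in\operatorname{int}K$, and let $0\le t<a_K$. For $H\in\mathcal H_m^n$ and $j=0,1,2$,
\begin{equation}\label{components}
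\int_{S^{n-1}}A^{[j]}_{K,\theta}(t)H(\theta)\,d\theta
=|S^{n-2}|\int_{S^{n-1}}H(\xi)\int_t^{\rho_K(\xi)}r^{n-2+j}g_{m,j}(t/r)\,dr\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
For $j=1,2$, write $A^{[j]}_{K,\theta}(t)$ as an integral over $K$ in polar coordinates $x=r\xi$, and apply \eqref{FH}. The resulting integral in $z$ vanishes for $r\le t$, while for $r>t$ it equals
\[
\int_{t/r}^1(rz-t)^{j-1}g_{m,0}(z)\,dz=r^{j-1}g_{m,j}(t/r).
\]
This gives \eqref{components} for $j=1,2$. By Fubini's theorem, for $0\le t_1<t_2<\rho$,
\[
\int_{t_1}^\rho r^{n-1}g_{m,1}(t_1/r)\,dr-\int_{t_2}^\rho r^{n-1}g_{m,1}(t_2/r)\,dr
=\int_{t_1}^{t_2}\!\int_t^\rho r^{n-2}g_{m,0}(t/r)\,dr\,dt .
\]
So for $j=0$ the two sides of \eqref{components} have the same integral over every interval in $[0,a_K)$. They are continuous in $t$; for the right-hand side this is seen from the substitution $s=\sqrt{r^2-t^2}$. Hence they coincide.
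\end{proof}

\begin{lemma}\label{lem:ode}
Let $j\in\{1,2\}$. The function $y(\psi)=g_{m,j}(\cos\psi)$ is a non-zero solution of
\begin{equation}\label{ode}
(wy')'+(\lambda_m+d)\,wy=0,\qquad 0<\psi<\pi,
\end{equation}
with $w=\sin^{4-n-2j}\psi$ and $d=-(j-1)(n-1)$. Moreover, $y'(\psi)=\sin\psi\;g_{m,j-1}(\cos\psi)$.
\end{lemma}

\begin{proof}
Integrating \eqref{legendre} over $[z,1]$, we get
\begin{equation}\label{g1}
\lambda_mg_{m,1}=(1-z^2)^{\frac{n-1}2}(P_m^n)'=(1-z^2)g_{m,0}'+(n-3)zg_{m,0}.
\end{equation}
Since $g_{m,0}=-g_{m,1}'$, this means that
\[
(1-z^2)g_{m,1}''+(n-3)zg_{m,1}'+\lambda_mg_{m,1}=0 .
\]
Consequently, the function
\[
(1-z^2)g_{m,2}''+(n-1)zg_{m,2}'+(\lambda_m-n+1)g_{m,2}
\]
has zero derivative. It tends to $0$ as $z\to1$, and so it vanishes identically. For $y(\psi)=g(\cos\psi)$ and any $\beta$ we have
\[
(1-z^2)g''+\beta zg'=y''-(\beta+1)\cot\psi\;y' ,
\]
and \eqref{ode} follows. The other assertions are clear.
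\end{proof}

The substitution $t/r=\cos\psi$ turns $\partial K$ into the graph of the function
\[
\tau_K(\xi)=\arccos\frac{t}{\rho_K(\xi)}\in\Bigl(0,\frac\pi2\Bigr].
\]
Convexity enters through the next lemma.

\begin{lemma}\label{lem:spacelike}
If $0\le t<a_K$, then $\tau_K$ is Lipschitz and $|\nabla\tau_K|\le t/a_K<1$ almost everywhere.
\end{lemma}

\begin{proof}
Write $\rho=\rho_K$ and $a=a_K$. As $\rho$ is Lipschitz and $\rho\ge a>t$, the function $\tau_K$ is Lipschitz. If $\rho$ is differentiable at $\xi$, then the hyperplane supporting $K$ at $\rho(\xi)\xi$ lies at distance $\rho^2/\sqrt{\rho^2+|\nabla\rho|^2}$ from the origin. This distance is at least $a$, whence $|\nabla\rho|^2\le\rho^2(\rho^2-a^2)/a^2$. Therefore
\[
|\nabla\tau_K|^2=\frac{t^2|\nabla\rho|^2}{\rho^2(\rho^2-t^2)}
\le\frac{t^2}{a^2}\cdot\frac{\rho^2-a^2}{\rho^2-t^2}\le\frac{t^2}{a^2}. \qedhere
\]
\end{proof}

We come to the main lemma. For constant $\tau$ it only says that $y_m$ and $y_m'$ have no common zero.

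\begin{lemma}\label{lem:orth}
Let $w$ be a smooth positive function on $(0,\pi)$, let $d\in\R$, and for every $m\ge0$ let $y_m$ be a non-zero real solution of \eqref{ode}. Let $\tau:S^{n-1}\to(0,\pi)$ be Lipschitz with $|\nabla\tau|\le\kappa<1$ almost everywhere. Suppose that real functions $u_1,u_2\in L^2(S^{n-1})$ satisfy
\begin{equation}\label{orth-hyp}
\int_{S^{n-1}}u_1\,y_m(\tau)H\,d\xi=0,\qquad \int_{S^{n-1}}u_2\,y_m'(\tau)H\,d\xi=0
\end{equation}
for all $m\ge0$ and $H\in\mathcal H_m^n$. Then
\[
\int_{S^{n-1}}\frac{u_1u_2}{w(\tau)(1-|\nabla\tau|^2)}\,d\xi=0 .
\]
\end{lemma}

\begin{proof}
Choose a compact interval $I\subset(0,\pi)$ containing the range of $\tau$ in its interior, and define $\mathcal L$ using a function $b$ that equals $w'/w$ on $I$. Put
\[
\varphi=\frac{u_1}{w(\tau)(1-|\nabla\tau|^2)}\in L^2(S^{n-1}).
\]
By Theorem~\ref{thm:hormander}, there is a real solution $U\in\mathcal E$ with data $(0,\varphi)$ on the graph of $\tau$. Expand it as $U=\sum_i\phi_i(\psi)Y_i(\xi)$. Each $\phi_i$ is smooth and solves \eqref{ode} on $I$ with $m=m_i$. The partial sums $U_N$ are smooth solutions converging to $U$ in $\mathcal E$. Hence their data
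\[
f_N(\xi)=U_N(\tau(\xi),\xi),\qquad \varphi_N(\xi)=\partial_\psi U_N(\tau(\xi),\xi)
\]
satisfy $f_N\to0$ in $H^1(S^{n-1})$ and $\varphi_N\to\varphi$ in $L^2(S^{n-1})$.

We claim that $\phi_i$ is a multiple of $y_{m_i}$ on $I$. Let $Z=y_{m_i}(\psi)Y_i(\xi)$ and $N\ge i$, and set
\[
J_0=w\,(Z\partial_\psi U_N-U_N\partial_\psi Z),\qquad J=w\,(Z\nabla U_N-U_N\nabla Z).
\]
Both $Z$ and $U_N$ solve the wave equation on $I\times S^{n-1}$, so $\partial_\psi J_0=\operatorname{div}J$. By the divergence theorem, the flux
\[
\int_{S^{n-1}}\bigl(J_0+\langle\nabla\sigma,J\rangle\bigr)\big|_{\psi=\sigma(\xi)}\,d\xi
\]
is the same for all Lipschitz functions $\sigma:S^{n-1}\to I$. For constant $\sigma$ it equals $w\,(y_{m_i}\phi_i'-\phi_iy_{m_i}')$, which does not depend on $N$. On the graph of $\tau$ we have $\nabla U_N=\nabla f_N-\varphi_N\nabla\tau$. Thus for $\sigma=\tau$ the flux equals
\[
\int_{S^{n-1}}w(\tau)\Bigl[Z\bigl((1-|\nabla\tau|^2)\varphi_N+\langle\nabla\tau,\nabla f_N\rangle\bigr)
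-f_N\bigl(\partial_\psi Z+\langle\nabla\tau,\nabla Z\rangle\bigr)\Bigr]d\xi .
\]
As $N\to\infty$, this tends to $\int u_1\,y_{m_i}(\tau)Y_i\,d\xi$, which is zero by \eqref{orth-hyp}. So the Wronskian of $\phi_i$ and $y_{m_i}$ vanishes, and the claim follows.

Consequently, $\varphi_N$ is a linear combination of the functions $y_{m_i}'(\tau)Y_i$. The second condition in \eqref{orth-hyp} gives $\int u_2\varphi_N\,d\xi=0$, and it remains to let $N\to\infty$.
\end{proof}

The last lemma is needed only in Section~\ref{sec:two}.

\begin{lemma}\label{lem:positive}
Let $n\in\{3,4\}$, $k=\frac{n-2}2$, and $0<\psi_0<\psi_1<\frac\pi2$. Let $\sigma:S^{n-1}\to(\psi_0,\psi_1)$ be continuous, and let $u$ be the forward solution on $[\psi_0,\psi_1]$ of
\begin{equation}\label{darboux}
u_{\psi\psi}+2k\cot\psi\;u_\psi-\Delta u=G
\end{equation}
with $G=\cos^{-n}\psi\cdot\mathbf 1_{\{\psi>\sigma(\xi)\}}$. Then $u_\psi\ge0$ and $u\ge0$ almost everywhere.
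\end{lemma}

\begin{proof}
Let $\chi$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. By continuous dependence on $G$, we may replace $G$ by $\cos^{-n}\psi\cdot\chi((\psi-\sigma)/\varepsilon)$. This function is smooth in $\psi$, vanishes near $\psi_0$, and satisfies $G_\psi\ge0$.

Put $y=\sin^k\psi\cdot u_\psi$. Differentiating \eqref{darboux} in $\psi$ and using $\lambda_m+k^2=(m+k)^2$, we find that the coefficients of $y$ and $G$ with respect to $Y_i$ satisfy
\[
y_i''+(m_i+k)^2y_i=\frac{k(k+1)}{\sin^2\psi}\,y_i+\sin^k\psi\;G_i',\qquad y_i(\psi_0)=y_i'(\psi_0)=0 .
\]
Let $S(s)$ be the operator on $L^2(S^{n-1})$ that multiplies $\mathcal H_m^n$ by $\sin((m+k)s)/(m+k)$. Then
\begin{equation}\label{volterra}
y(\psi)=\int_{\psi_0}^\psi S(\psi-s)\Bigl[\frac{k(k+1)}{\sin^2s}\,y(s)+\sin^ks\;G_\psi(s)\Bigr]ds .
\end{equation}
For $0<s<\pi$ we have the classical formulas
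\[
S(s)=\int_0^s\frac{\sin\gamma}{\sqrt{2(\cos\gamma-\cos s)}}\,M_\gamma\,d\gamma\quad(n=3),
\qquad
S(s)=\sin s\cdot M_s\quad(n=4).
\]
The first is the inverse form of the Mehler--Dirichlet formula. The second follows from $(m+1)\sin s\,P_m^4(\cos s)=\sin((m+1)s)$. In both cases $S(s)$ preserves non-negativity.

The Volterra equation \eqref{volterra} has a unique solution in $C([\psi_0,\psi_1];L^2(S^{n-1}))$, namely the limit of the successive approximations starting from zero. All of them are non-negative. Hence $u_\psi\ge0$, and $u\ge0$ because $u(\psi_0,\cdot)=0$.
\end{proof}

\section{Applications to bodies with constant sections and caps}\label{sec:ball}

Part (i) of the next theorem solves Problem~\ref{prob}. In particular, the only pairs of constants that can occur there are those of balls. Part (ii) will be applied to floating bodies.

\begin{theorem}\label{thm:ball}
Let $K\subset\R^n$, $n\ge2$, be a convex body with $0\in\operatorname{int}K$, and let $0\le t<a_K$. Suppose that one of the following holds:
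\begin{itemize}
\item[(i)] $A_{K,\theta}(t)$ and $V_{K,\theta}(t)$ do not depend on $\theta$;
\item[(ii)] $V_{K,\theta}(t)$ and $W_{K,\theta}(t)$ do not depend on $\theta$.
\end{itemize}
Then $K$ is a Euclidean ball centered at the origin.
\end{theorem}

\begin{proof}
Let $j=1$ in case (i) and $j=2$ in case (ii), and write $\rho=\rho_K$, $\tau=\tau_K$. As is customary in overdetermined problems, we linearize by differentiating along rotations. Let
\[
\Omega=x_p\partial_q-x_q\partial_p,\qquad 1\le p<q\le n .
\]
This vector field is tangent to the sphere, has zero divergence, and maps each $\mathcal H_m^n$ into itself.

Let $H\in\mathcal H_m^n$ and $l\in\{j-1,j\}$. Since $\Omega H$ has mean zero and $A^{[l]}_{K,\theta}(t)$ is constant in $\theta$, Lemma~\ref{lem:components} applied to $\Omega H$ gives
\[
\int_{S^{n-1}}\Omega H(\xi)\int_t^{\rho(\xi)}r^{n-2+l}g_{m,l}(t/r)\,dr\,d\xi=0 .
\]
The inner integral is a Lipschitz function of $\xi$. Integrating by parts, we obtain
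\begin{equation}\label{linearized}
\int_{S^{n-1}}\rho^{n-2+l}\,\Omega\rho\;g_{m,l}(\cos\tau)\,H\,d\xi=0 .
\end{equation}

Take $y_m(\psi)=g_{m,j}(\cos\psi)$, with $w$ and $d$ as in Lemma~\ref{lem:ode}. By that lemma, the equalities \eqref{linearized} for $l=j$ and $l=j-1$ are exactly the conditions \eqref{orth-hyp} for the bounded functions
\[
u_1=\rho^{n-2+j}\,\Omega\rho,\qquad u_2=\frac{\rho^{n-3+j}}{\sin\tau}\,\Omega\rho .
\]
By Lemma~\ref{lem:spacelike} we may apply Lemma~\ref{lem:orth}, which yields
\[
\int_{S^{n-1}}\frac{\rho^{2n-5+2j}}{w(\tau)\sin\tau\,(1-|\nabla\tau|^2)}\,(\Omega\rho)^2\,d\xi=0 .
\]
The weight is positive, so $\Omega\rho=0$ almost everywhere. The fields $\Omega$ span every tangent space of the sphere. Hence $\nabla\rho=0$ almost everywhere, and the Lipschitz function $\rho$ is constant.
\end{proof}

\section{Applications to Ulam's floating body problem}\label{sec:ulam}

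In this section the origin is the centroid of $K$. For $0\le\delta\le\vol_n(K)$, let $t(\theta,\delta)$ be the number in $[-h_K(-\theta),h_K(\theta)]$ for which the cap
\[
C(\theta,\delta)=\{x\in K:\langle x,\theta\rangle\ge t(\theta,\delta)\}
\]
has volume $\delta$. It depends continuously on $\delta$. If $K$ has density $\delta/\vol_n(K)\in(0,1)$ and $\theta$ points downwards, then this cap is the submerged part, and $t(\theta,\delta)$ is the signed height of the centroid above the water. The body \emph{floats in equilibrium in every position} at this density if, for every $\theta$, the centroid of $C(\theta,\delta)$ lies on the line $\R\theta$.

Put
\begin{equation}\label{Lambda}
\Lambda(\theta,\delta)=\int_{C(\theta,\delta)}\langle x,\theta\rangle\,dx=\int_0^\delta t(\theta,s)\,ds .
\end{equation}
The following fact is well known (see \cite{FSWZ}, \cite{R2}); we include the short proof.

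\begin{lemma}\label{lem:equilibrium}
If $K$ floats in equilibrium in every position at the density $\delta/\vol_n(K)$, then $\Lambda(\theta,\delta)$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
By assumption, $\int_{C(\eta,\delta)}x\,dx=\Lambda(\eta,\delta)\eta$ for all $\eta\in S^{n-1}$. The cap $C(\theta,\delta)$ maximizes the integral of $\langle x,\theta\rangle$ among subsets of $K$ of volume $\delta$. Therefore $\Lambda(\eta,\delta)\langle\eta,\theta\rangle\le\Lambda(\theta,\delta)$, that is,
\[
\Lambda(\eta,\delta)-\Lambda(\theta,\delta)\le\tfrac12\Lambda(\eta,\delta)\,|\eta-\theta|^2 .
\]
Since $\Lambda$ is bounded and $\eta$, $\theta$ can be interchanged, $\Lambda(\cdot,\delta)$ has zero gradient everywhere.
\end{proof}

\begin{theorem}\label{thm:height}
Let $K\subset\R^n$, $n\ge2$, be a convex body and let $0<\delta<\vol_n(K)$. If $\Lambda(\theta,\delta)$ and $t(\theta,\delta)$ do not depend on $\theta$, then $K$ is a Euclidean ball. In particular, a convex body that floats in equilibrium in every position, with its centroid always at the same height above the water, is a ball.
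\end{theorem}

\begin{proof}
Let $c=t(\theta,\delta)$. Since $-h_K(-\theta)<c<h_K(\theta)$ for all $\theta$, we have $|c|<a_K$. The quantities
\[
V_{K,\theta}(c)=\delta,\qquad W_{K,\theta}(c)=\Lambda(\theta,\delta)-c\delta
\]
are constant in $\theta$. As the centroid is at the origin, so are
\[
V_{K,\theta}(-c)=\vol_n(K)-V_{K,-\theta}(c),\qquad W_{K,\theta}(-c)=c\vol_n(K)+W_{K,-\theta}(c).
\]
Now apply Theorem~\ref{thm:ball}(ii) with $t=|c|$. The last assertion follows from Lemma~\ref{lem:equilibrium}.
\end{proof}

\begin{theorem}\label{thm:ulam}
Let $K\subset\R^n$, $n\ge2$, be a convex body that floats in equilibrium in every position for infinitely many densities. Then $K$ is a Euclidean ball.
\end{theorem}

\begin{proof}
Among the corresponding volumes choose a sequence $\delta_1,\delta_2,\dots$ converging to some $\delta_0\in[0,\vol_n(K)]$, with $\delta_i\ne\delta_0$. Fix $\theta,\eta\in S^{n-1}$. By \eqref{Lambda}, the function
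\[
\delta\longmapsto\Lambda(\theta,\delta)-\Lambda(\eta,\delta)
\]
is continuously differentiable on $[0,\vol_n(K)]$, with derivative $t(\theta,\delta)-t(\eta,\delta)$. By Lemma~\ref{lem:equilibrium}, it vanishes at every $\delta_i$, $i\ge1$. Hence it vanishes at $\delta_0$ together with its derivative. Thus $\Lambda(\cdot,\delta_0)$ and $t(\cdot,\delta_0)$ are constant.

If $0<\delta_0<\vol_n(K)$, then $K$ is a ball by Theorem~\ref{thm:height}. In the two remaining cases $t(\theta,\delta_0)$ equals $h_K(\theta)$ or $-h_K(-\theta)$. So $h_K$ is constant, and $K$ is again a ball.
\end{proof}

Wegner's examples \cite{W} show that in the plane ``infinitely many'' cannot be replaced by any fixed number. We do not know whether a fixed number suffices for $n\ge3$. Convexity cannot be omitted either. Indeed, remove from a ball two small balls placed symmetrically about its center. The remaining solid floats in equilibrium in every position for all sufficiently small densities.

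\section{Applications to determination by sections and caps}\label{sec:two}

We now compare two bodies, neither of which is assumed to be round. Instead of Lemma~\ref{lem:orth} we use an energy identity of Rellich--Morawetz type.

\begin{theorem}\label{thm:two}
Let $n\in\{3,4\}$, and let $K,L\subset\R^n$ be convex bodies containing $tB_2^n$ in their interiors, where $t>0$. If
\[
A_{K,\theta}(t)=A_{L,\theta}(t)\quad\text{and}\quad V_{K,\theta}(t)=V_{L,\theta}(t)
\]
for all $\theta\in S^{n-1}$, then $K=L$.
\end{theorem}

\begin{proof}
We may assume that $t=1$. Choose $0<\psi_0<\psi_1<\frac\pi2$ so that $\tau_K$ and $\tau_L$ take values in $(\psi_0,\psi_1)$. Put
\[
k=\frac{n-2}2,\qquad w=\sin^{2k}\psi,\qquad p_i(\psi)=P^n_{m_i}(\cos\psi).
\]
By \eqref{legendre}, $(wp_i')'+\lambda_{m_i}wp_i=0$. On $(0,\psi_1]\times S^{n-1}$ define
\[
G_K=\cos^{-n}\psi\cdot\mathbf 1_{\{\psi>\tau_K(\xi)\}},\qquad
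G_L=\cos^{-n}\psi\cdot\mathbf 1_{\{\psi>\tau_L(\xi)\}},\qquad G=G_L-G_K .
\]
Our goal is to show that $G=0$. Let $u_K$ and $u_L$ be the forward solutions of \eqref{darboux} with right-hand sides $G_K$ and $G_L$, extended by zero to $\psi<\psi_0$, and let $u=u_L-u_K$. Denote by $G_i(\psi)$ and $u_i(\psi)$ the coefficients of $G$ and $u$ with respect to $Y_i$. All integrals in $\psi$ below are taken over $(0,\psi_1)$. The proof has three steps.

\medskip
\noindent\textbf{Step 1.} We rewrite the hypotheses. Substitute $r=1/\cos\psi$ in Lemma~\ref{lem:components}. By \eqref{g1}, $\lambda_{m_i}g_{m_i,1}(\cos\psi)=-wp_i'$. Hence the equality of the section functions and of the cap functions gives, respectively,
\begin{equation}\label{data}
\int wG_i\,p_i\,d\psi=0,\qquad \int wG_i\tan\psi\;p_i'\,d\psi=0 .
\end{equation}
If $m_i=0$, the second equality is trivial.

The function $u_i$ solves
\begin{equation}\label{inhom}
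(wy')'+\lambda_{m_i}wy=wG_i
\end{equation}
and vanishes on $(0,\psi_0]$. Let $v_i$ be the solution of \eqref{inhom} on $(0,\psi_1]$ with $v_i(\psi_1)=v_i'(\psi_1)=0$. The derivative of $w(p_iu_i'-p_i'u_i)$ is $wG_ip_i$, so by \eqref{data} this expression vanishes at $\psi_1$. Thus $u_i-v_i$ solves the homogeneous equation and has zero Wronskian with $p_i$. It follows that $u_i-v_i=c_ip_i$ for some constant $c_i$. Using both equalities in \eqref{data}, we get
\begin{equation}\label{exchange}
\int wG_i\,(\tan\psi\;u_i'+ku_i)\,d\psi=\int wG_i\,(\tan\psi\;v_i'+kv_i)\,d\psi .
\end{equation}

\medskip
\noindent\textbf{Step 2.} We compute the right-hand side of \eqref{exchange}. Let
\[
E=\tfrac12w\tan\psi\,\bigl(v_i'^2+\lambda_{m_i}v_i^2\bigr)+kw\,v_iv_i' .
\]
From \eqref{inhom} and $(w\tan\psi)'=w(\cos^{-2}\psi+2k)$ we obtain, almost everywhere,
\[
E'=wG_i\,(\tan\psi\;v_i'+kv_i)+\frac{w}{2\cos^2\psi}\bigl(v_i'^2+\lambda_{m_i}v_i^2\bigr).
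\]
Clearly $E(\psi_1)=0$. Also $E(\psi)\to0$ as $\psi\to0$, because $v_i=-c_ip_i$ on $(0,\psi_0]$ and $w(0)=0$. Integrate $E'$, use \eqref{exchange}, and sum over $i$. By Parseval's identity,
\begin{equation}\label{energy}
\iint wG\,(\tan\psi\;u_\psi+ku)\,d\xi\,d\psi
=-\sum_i\int\frac{w}{2\cos^2\psi}\bigl(v_i'^2+\lambda_{m_i}v_i^2\bigr)\,d\psi .
\end{equation}

\medskip
\noindent\textbf{Step 3.} We show that the left-hand side of \eqref{energy} is non-negative. Up to a null set, $G>0$ exactly on the open set $\{\tau_L<\psi<\tau_K\}$. By Lemma~\ref{lem:spacelike} and the finite speed of propagation, $u_K$ vanishes on $\{\psi<\tau_K\}$. So $u=u_L$ where $G>0$, and Lemma~\ref{lem:positive} gives $u\ge0$ and $u_\psi\ge0$ there. In the same way, $u=-u_K$ on the set $\{\tau_K<\psi<\tau_L\}$ where $G<0$, so $u\le0$ and $u_\psi\le0$ there.

Hence every term on the right-hand side of \eqref{energy} is zero. Then $v_i'=0$, and so $v_i=0$ and $G_i=0$ for all $i$. Therefore $G=0$ almost everywhere. Since $\tau_K$ and $\tau_L$ are continuous, they coincide, and $K=L$.
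\end{proof}

The restriction $n\le4$ was used only in Lemma~\ref{lem:positive}, through the positivity of the wave propagator on $S^{n-1}$. We do not know whether Theorem~\ref{thm:two} holds for $n\ge5$.

\end{document}
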